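# Sequential Channel Simulation Using Excited Sources: Entanglement Cost and On-Off Sounding

Claude

*Autonomous unpublished manuscript*

***Abstract*—We study the entanglement needed to simulate a quantum channel when each output is due before the next input arrives. Wilde introduced this *sequential* cost in 2018 and left open whether it can exceed the *parallel* cost of Berta, Brandão, Christandl and Wehner. We first show that, for every finite-dimensional channel, the sequential cost is at most the single-letter entanglement of formation of the channel. We then show that the two costs are equal whenever products of the Kraus operators span all input operators. This includes the whole interior of the set of channels. The two results together give equality for every channel with a qubit input. For amplitude damping with probability $\gamma$, the sequential cost is $h_2((1+\sqrt\gamma)/2)$.**

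**For an arbitrary channel, we show that the parallel cost suffices if the simulator may erase a few uses, whose mean number does not grow with the block length. The simulator excites the channel in advance, stores the resulting sources, and time-shares among them under the control of an on-off sounding signal. Without erasures, equality remains open only for channels that have both a deficient Kraus span and a non-additive entanglement of formation.**

## I. Introduction

Teleportation [1] shows that entanglement and classical communication can replace a noiseless quantum channel. Bennett, DiVincenzo, Smolin and Wootters [2] extended this observation to certain noisy channels, which need less entanglement. Berta, Brandão, Christandl and Wehner [3] then found the least rate of entanglement needed to simulate many uses of an arbitrary channel. In their model the sender receives all the inputs at once and encodes them jointly.

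A physical channel does not wait for a block of inputs. A user may examine one output before preparing the next input, so a substitute for the channel must answer each input as it comes. Wilde [4] made this requirement precise and called the resulting rate the entanglement cost. It is at least the cost of [3]. He proved equality for channels that can be simulated from a state which one channel use can also produce, and left the general case open. The difficulty is that the savings in [3] come from block compression and joint measurements, and both seem to require delay.

One ingredient of our approach is the excited source of Chou, Draper and Sayeed [5]. In their work on key generation, a pre-arranged signal turns a channel into a shared source. Performance depends on the signal only through its type, so sources with different excitations can be time-shared. They also show that the key rate is quadratic in a weak excitation, and that it pays to concentrate the excitation in a small fraction of the slots.

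Our simulator uses the first of these ideas, and its time-sharing and sounding resemble the others. Block coding is applied to a *pre-arranged* excitation, before any input arrives. The resulting source is stored, and the inputs are later teleported into it one at a time. A stored source can be used up only if its excitation matches the type of the inputs it serves. We arrange this match by time-sharing among several sources, guided by rare sounding slots. The same slots cancel the first-order disturbance caused by teleportation. The remaining disturbance is quadratic, and no adaptive test can accumulate enough of it to detect the simulation.

### A. Related work

The closest results are those of [3] and [4]. The channels treated in [4] include dephasing and erasure channels, but not amplitude damping. Tang, Zhu, Bai and Wang [6] recently determined the parallel cost of amplitude damping. Wang and Wilde [7] study sequential simulation with zero error and a larger class of operations. Pirandola's sector teleportation [8] acts jointly on independent copies of an adaptive protocol and yields capacity converses. Our simulator must instead follow a single unknown protocol as it runs. We know of no earlier proof that the two costs agree on an open set of channels.

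Several tools come from elsewhere.

- Port-based teleportation is due to Ishizaka and Hiroshima [9], and reuse of its resource was proposed in [10]. Lemma 3 is a sequential form of its correspondence with unitary estimation [11].
- Our *ledgers* follow Åberg's reusable coherence reservoir [12] and the treatment of entanglement spread in [13].
- The Kraus span condition and Lemma 1 come from quantum metrology [14], [15].
- The time-sharing rule is Blackwell's approachability strategy [16], in the form used for calibrated forecasting [17].

### B. Paper outline

Section II defines the two costs. Section III states the results, and Section IV discusses them and gives an example. Section V contains the proofs, and Section VI concludes. Three lemmas are proved in the appendices.

### C. Notation

Logarithms are in base two, and $h_2$ is the binary entropy. We write $\|\cdot\|$ for the operator or vector norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The positive part of a Hermitian matrix $X$ is $X_+$. Trace distance is half the trace norm of the difference. LOCC stands for local operations and classical communication.

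## II. Channel Simulation: Models and Definitions

### A. System Model

Let $\mathcal N$ be a channel from $A$ to $B$. Both systems are finite dimensional, and $d=\dim A$.

*Definition 1:* An $(n,e)$ *sequential simulator* starts with $e$ ebits shared by Alice and Bob. At step $t=1,\dots,n$, Alice receives $A_t$. The parties apply an LOCC channel to $A_t$ and their memories, and Bob releases $B_t$. Only then does $A_{t+1}$ arrive. A *parallel simulator* is defined in the same way, except that all inputs arrive together.

*Definition 2:* A *test* has an arbitrary quantum memory. It supplies $A_1$, receives $B_1$, applies any operation, supplies $A_2$, and so on. The *error* of a sequential simulator is the supremum, over tests, of the trace distance between the test's final states under the simulator and under $n$ uses of $\mathcal N$. For a parallel simulator, the test supplies all inputs at once.

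### B. Performance Measures

*Definition 3:* A rate $R$ is *achievable* if, for every $\epsilon>0$ and all sufficiently large $n$, some simulator has $e\le n(R+\epsilon)$ and error at most $\epsilon$. The least achievable rates for the two kinds of simulator are $E_{\rm seq}(\mathcal N)$ and $E_{\rm par}(\mathcal N)$.

A sequential simulator can serve as a parallel one, so $E_{\rm par}\le E_{\rm seq}$.

The entanglement of formation $E_F$ of a state is the least average entanglement entropy of a pure-state decomposition. For a channel, put
$$E_F(\mathcal N)=\max_{\psi}E_F\big((\mathrm{id}\otimes\mathcal N)(\psi)\big),$$
where $\psi$ ranges over pure states of the input and a reference. The main theorem of [3] is
$$E_{\rm par}(\mathcal N)=\lim_{n\to\infty}\tfrac1nE_F(\mathcal N^{\otimes n})\le E_F(\mathcal N).\tag{1}$$

### C. The Kraus Span

*Definition 4:* If $\{K_k\}$ are Kraus operators of $\mathcal N$, its *Kraus span* is $\operatorname{span}\{K_k^\dagger K_l\}$. The span is *full* if it contains every operator on $A$.

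The span does not depend on the choice of Kraus operators. It is full when the Choi matrix is positive definite, hence throughout the interior of the set of channels. It is also full for any channel followed by erasure or complete depolarization with positive probability.

## III. Main Results

### A. A Single-Letter Bound

Our first result shows that the single-letter rate in (1) requires no delay.

*Theorem 1:* Every channel satisfies
$$E_{\rm seq}(\mathcal N)\le E_F(\mathcal N).$$

### B. Simulation at the Parallel Cost

Entanglement of formation is not additive in general [18], so Theorem 1 alone does not compare the two costs. The next theorem reaches the regularized rate.

*Theorem 2:* Let $\mathcal N$ and $\mathcal M$ be channels from $A$ to $B$, and suppose that $\mathcal M$ has full Kraus span. For every $\epsilon>0$ there is a constant $C$ with the following property. For every $\kappa\ge1$ and all sufficiently large $n$, the channel
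$$\Big(1-\frac\kappa n\Big)\mathcal N+\frac\kappa n\,\mathcal M\tag{2}$$
has an $(n,e)$ sequential simulator with $e\le n(E_{\rm par}(\mathcal N)+\epsilon)$ and error at most $C\kappa^{-1/4}$.

Two choices of $\mathcal M$ are of interest: $\mathcal N$ itself, and the channel that always outputs an erasure flag.

*Corollary 1:* The equality $E_{\rm seq}(\mathcal N)=E_{\rm par}(\mathcal N)$ holds in each of the following cases.

1) The Kraus span of $\mathcal N$ is full.
2) $E_F(\mathcal N^{\otimes n})=nE_F(\mathcal N)$ for all $n$.
3) The complementary channel of $\mathcal N$ is entanglement breaking.
4) The input is a qubit, with any finite output dimension.

In cases 2) and 3), both costs equal $E_F(\mathcal N)$.

*Corollary 2:* For every channel $\mathcal N$ and every $\epsilon>0$, there is a $\kappa$ such that the following holds for all large $n$. The channel $\mathcal N$, followed by erasure with probability $\kappa/n$, can be simulated sequentially $n$ times with error at most $\epsilon$ and $e\le n(E_{\rm par}(\mathcal N)+\epsilon)$.

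## IV. Discussions

### A. The Role of On-Off Slots

Both simulators keep a shared quantum register, the *ledger*, which accounts for the resources consumed. The ledger must not reveal the inputs, since a record of them would destroy coherence that a test can check.

Suppose the ledger is spread over a range $w$. If its mean drift depends on the input, two input streams can move it apart by order $n$. Hiding this difference requires $w\gg n$, which is too expensive. If the mean drift does not depend on the input, then $w\gg\sqrt n$ is enough.

On-off slots remove the dependence. A fraction $\eta$ of the slots is served directly and is given a weight of order $1/\eta$. These slots make a full contribution to the drift but use only a small fraction of the entanglement. In Theorem 2 the duty cycle is as small as $\kappa/n$.

### B. An Example: Amplitude Damping

For $0<\gamma<1$, let $\mathcal A_\gamma$ have Kraus operators
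$$K_0=|0\rangle\langle0|+\sqrt{1-\gamma}\,|1\rangle\langle1|,\qquad K_1=\sqrt\gamma\,|0\rangle\langle1|.$$
The channel entanglement of formation is additive for $\mathcal A_\gamma$ [6], so Corollary 1 gives $E_{\rm seq}=E_F(\mathcal A_\gamma)$.

To evaluate this, use the Kraus operators $K_\pm=(K_0\pm K_1)/\sqrt2$. They satisfy $K_\pm^\dagger K_\pm=(1\pm\sqrt\gamma\,\sigma_x)/2$. With $\Lambda_\pm=-\log K_\pm K_\pm^\dagger$, we have $\operatorname{tr}2^{-\Lambda_\pm}=1$ and
$$\sum_\pm K_\pm^\dagger\Lambda_\pm K_\pm=h_2\Big(\frac{1+\sqrt\gamma}{2}\Big)\,1 .$$
By Klein's inequality, this value bounds $E_F(\mathcal A_\gamma)$ from above. The Choi state has concurrence $\sqrt{1-\gamma}$, so it attains the value by Wootters' formula [19]. Hence
$$E_{\rm seq}(\mathcal A_\gamma)=h_2\Big(\frac{1+\sqrt\gamma}{2}\Big).$$
At $\gamma=1/2$ this is about $0.601$ ebits per use.

### C. The Remaining Case

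We have not proved equality for every channel. By Corollary 1, a counterexample must have $d\ge3$, a Kraus span that is not full, and $E_{\rm par}<E_F$. In particular, it must lie on the boundary of the set of channels. By Corollary 2, any gap would disappear if a bounded mean number of uses could be erased. Our method stops here because sounding such a channel reveals only part of the input type.

## V. Proofs of Main Results

We may assume that a test starts in a pure state and applies isometries. Both proofs use the following estimate.

*Lemma 1:* Two devices have the same pure initial memory. At step $t$ they apply isometries $W_t$ and $W_t'$, respectively, to the input and their memory. For any test, the final global vectors satisfy
$$|1-\langle\Psi|\Psi'\rangle|\le\sum_{t=1}^n\|1-W_t^\dagger W_t'\|.$$

*Proof:* The test's isometries preserve the inner product, which is initially one. Step $t$ changes it by at most $\|1-W_t^\dagger W_t'\|$. ∎

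If the right side is $x$, the trace distance between the final states is at most $\sqrt{2x}$.

### A. Proof of Theorem 1

Fix $\epsilon\in(0,1)$. Constants may depend on $\mathcal N$ and $\epsilon$, but not on $n$ or the test.

*1) Equalizing the mean length:* Call a Hermitian operator $\Lambda$ a *length operator* if $\operatorname{tr}2^{-\Lambda}\le1$. Such an operator is nonnegative. Consider all operators
$$L=\sum_{k\ge1}K_k^\dagger\Lambda_kK_k,$$
where $\{K_k\}$ is a finite Kraus representation of $\mathcal N$ and each $\Lambda_k$ is a length operator on $B$. These form a convex set, because two representations can be weighted and concatenated.

Let $\psi$ purify an input state $\sigma$. Every pure-state decomposition of $(\mathrm{id}\otimes\mathcal N)(\psi)$ is induced by a rank-one measurement of the environment, and hence by a Kraus representation. Take an optimal decomposition, and let $2^{-\Lambda_k}$ approach the normalized state $K_k\sigma K_k^\dagger$. This shows that $\inf_L\operatorname{tr}L\sigma\le E_F(\mathcal N)$. The minimax theorem now gives an $L$ with $\ell:=\|L\|\le E_F(\mathcal N)+\epsilon$.

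Put $G_k=\sqrt{1-\epsilon}\,K_k$ for $k\ge1$. Add an *on* outcome $k=0$, with
$$G_0=\sqrt\epsilon\,1_A,\qquad \Lambda_0=\log d+\frac{1-\epsilon}{\epsilon}(\ell-L).$$
Then $\Lambda_0$ is a length operator on $A$, and $\sum_{k\ge0}G_k^\dagger G_k=1$. Moreover,
$$\sum_{k\ge0}G_k^\dagger\Lambda_kG_k=R\,1,\qquad R=(1-\epsilon)\ell+\epsilon\log d.\tag{3}$$
Round $R$ and all eigenvalues of the $\Lambda_k$ up to multiples of $1/n$. Call the results $R'$ and $\Lambda_k'$.

*2) The protocol:* For $s\in\frac1n\mathbb Z$ with $s\ge0$, let $D(s)=\lfloor2^s\rfloor$ and define the orthonormal shared states
$$|\Omega_s\rangle=D(s)^{-1/2}\sum_{z=0}^{D(s)-1}|s,z\rangle_{\rm Alice}|s,z\rangle_{\rm Bob}.$$
Their span, over a bounded range of $s$, is the ledger. Appendix A proves the following lemma.

*Lemma 2:* Let Alice hold a register with basis $\{|y\rangle\}$. Let $\ell_y\in\frac1n\mathbb Z$ satisfy $\sum_y2^{-\ell_y}\le1$. There is an LOCC instrument whose non-aborting part is exactly the linear map
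$$|y\rangle_{\rm Alice}|\Omega_s\rangle\mapsto
\begin{cases}|y\rangle_{\rm Bob}|\Omega_{s-\ell_y}\rangle,&s\ge\ell_y,\\0,&s<\ell_y.\end{cases}$$

Put $w=\lceil n^{3/4}\rceil$. The parties prepare the unit vector $\sum_sc_s|\Omega_s\rangle$, where
$$c_s\propto\sin\frac{\pi(s-nR')}{w},\qquad nR'\le s\le nR'+w.$$
Its Schmidt rank is at most $(nw+1)2^{nR'+w}$, so $nR+o(n)$ ebits suffice.

At each step Alice applies the instrument $\{G_k\}$ and announces $k$. She sends the resulting system by Lemma 2, using the eigenbasis and eigenvalues of $\Lambda_k'$. If $k\ge1$, Bob releases this system. If $k=0$, he first applies $\mathcal N$ to it. After an abort he releases fixed states.

*3) The error:* Consider a *virtual* process whose ledger is $\ell^2(\frac1n\mathbb Z)$ and which never aborts. The value $s$ can only decrease. Therefore the non-aborting real vector equals the final virtual vector projected onto $s\ge0$.

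Take the Fourier transform of the ledger, with variable $\theta\in[-\pi n,\pi n]$. A decrease by $\ell_y$ becomes multiplication by $e^{i\theta\ell_y}$. For fixed $\theta$, one step is $e^{i\theta R'}W_\theta$, where
$$W_\theta=\sum_k|k\rangle\otimes V_k\,e^{i\theta(\Lambda_k'-R')}G_k$$
and the isometry $V_k$ dilates Bob's final operation. The isometry $W_0$ dilates $\mathcal N$. By (3) and the inequality $|e^{ix}-1-ix|\le x^2/2$,
$$\|1-W_0^\dagger W_\theta\|\le|\theta|/n+C\theta^2.\tag{4}$$

We next bound $\theta$ in the initial ledger. The sine window satisfies
$$\sum_s|c_s-c_{s+1/n}|^2=2-2\cos\frac{\pi}{nw}\le\frac{\pi^2}{n^2w^2}.$$
Since $|1-e^{i\theta/n}|\ge2|\theta|/(\pi n)$, Parseval's identity gives $\mathbb E\theta^2\le\pi^4/(4w^2)$.

Compare the final virtual vector with the product of two vectors: the ideal vector produced by $W_0$, and the initial ledger lowered by $nR'$. By Lemma 1 and (4), the overlap differs from one by at most
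$$\mathbb E|\theta|+Cn\,\mathbb E\theta^2=O(n^{-1/2}).$$
The comparison ledger is supported on $s\ge0$. Hence the non-aborting real vector has the same overlap with it, and the error is $O(n^{-1/4})$. Thus $R$ is achievable. Letting $\epsilon\to0$ proves the theorem. ∎

### B. Proof of Theorem 2

*1) Excited sources and their ledgers:* Let $P$ and $\bar P$ be copies of $A$. To open a *pool* of size $N$, Alice prepares a state of $(P\bar P)^{\otimes N}$, keeps the systems $\bar P$, and sends the *ports* $P$ through $\mathcal N^{\otimes N}$. She later teleports an input by naming a port, and Bob releases the corresponding output. Her operations commute with the channel. In the analysis we may therefore apply $\mathcal N$ to a port at the moment it is released.

The ledger of a pool is a vector in $L^2(U(d))$, with Haar measure. By the Peter–Weyl theorem,
$$L^2(U(d))=\bigoplus_\lambda\mathcal F_\lambda .$$
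Here $\lambda_1\ge\dots\ge\lambda_d$ are integers, and $\mathcal F_\lambda$ is spanned by the conjugated matrix entries of the irreducible representation with highest weight $\lambda$. Let $\Pi_+$ project onto the summands with $\lambda_d\ge0$. On $A\otimes L^2(U(d))$, define the unitary $\hat U$ by $(\hat U\xi)(U)=U\xi(U)$.

*Lemma 3:* For $N\ge0$ there are partial isometries
$$\iota_N:L^2(U(d))\to(P\bar P)^{\otimes N},$$
whose initial space is the sum of the $\mathcal F_\lambda$ with $\lambda_d\ge0$ and $\sum_j\lambda_j=N$. For $N\ge1$ there are operators $F_1,\dots,F_N$ on Alice's systems $A\bar P^N$ such that $\sum_iF_i^\dagger F_i\le1$ and
$$F_i(1_A\otimes\iota_N)=N^{-1/2}(1_{P_i}\otimes\iota_{N-1})\hat U.\tag{5}$$
On the right, the input has moved to port $i$, and $\iota_{N-1}$ describes the other pairs.

Thus serving an input rotates it by the ledger variable $U$ and leaves a smaller pool. We complete the $F_i$ to an instrument by adding an abort outcome. A request to an empty pool also aborts, and we put $\iota_N=0$ for $N<0$.

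For Hermitian $T$ on $A$, define
$$(J_Tf)(U)=i\frac{d}{ds}f(Ue^{isT})\Big|_{s=0}.$$
The operator $J_1$ equals $\sum_j\lambda_j$ on $\mathcal F_\lambda$, so it counts the ports. The other $J_T$ describe the type of the pool. Fix an orthonormal Hermitian basis $\{T_a\}$, and for Hermitian $\mu$ put
$$Q(\mu)=\sum_a\big(J_{T_a}-\operatorname{tr}\mu T_a\big)^2 .$$

*Lemma 4:*

a) $\hat U^\dagger J_T\hat U=J_T-T$.

b) If $\mu\ge b\,1$ with $b>0$, then $Q(\mu)\ge b^2(1-\Pi_+)$.

c) Let $\operatorname{tr}\mu=N$ be an integer, and let $w$ exceed a constant depending on $d$. There is a smooth unit vector $f$ with $J_1f=Nf$, supported on matrices $e^{i\phi}e^{iH}$ with $\|H\|\le1/w$, such that
$$\langle f|Q(\mu)|f\rangle\le C_d\big(w^2+\|\mu\|^2/w^2\big).$$

Lemmas 3 and 4 are proved in Appendices B and C.

*2) The protocol:* Fix $\delta\in(0,1)$, and put
$$\eta=\kappa/n,\qquad w=n\kappa^{-1/4}.$$
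Constants $C$ may depend on $\mathcal N$, $\mathcal M$ and $\delta$, but not on $n$, $\kappa$ or the test. We take $n$ large after fixing $\kappa$.

Measure the environment of $\mathcal M$ with an informationally complete rank-one measurement. This gives Kraus operators $G_k$ of $\mathcal M$ whose products $G_k^\dagger G_k$ span its Kraus span, which is full. Hence there are Hermitian matrices $\hat\rho_k$ with
$$\sum_k\operatorname{tr}(\hat\rho_kT)\,G_k^\dagger G_k=T\qquad\text{for all }T.\tag{6}$$
In other words, $\hat\rho_k$ is an unbiased estimate of the input state.

Choose a $(\delta/d)$-net $\sigma_1,\dots,\sigma_r$ of input states in operator norm, and put $\tau_c=\sigma_c+(\delta/d)1$. Every state $\rho$ satisfies $\rho\le\tau_c$ for some *class* $c$. Let $N_0=\lceil\delta n/r\rceil$ and
$$\mu_c=(N_0+1)\tau_c+b_c1,\qquad \delta N_0/d\le b_c\le\delta N_0/d+1,$$
where $b_c$ is chosen to make $N_c=\operatorname{tr}\mu_c$ an integer. Let $f_c$ be the vector given by Lemma 4c) for $\mu_c$.

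A pool of class $c$ is opened with the excitation $\iota_{N_c}f_c$. More precisely, Alice aborts with probability $1-\|\iota_{N_c}f_c\|^2$, and otherwise prepares the normalized vector.

One pool of each class is active at any time. We write $\tau_p$ and $\mu_p$ for the matrices of the class of pool $p$. For each pool Alice records a scalar *load* $\ell_p$ and a Hermitian *estimated demand* $Y_p$, both initially zero. Put $\Delta_p=Y_p-\ell_p\tau_p$.

Each step proceeds as follows.

- Alice chooses a distribution $\pi$ on the active pools such that
$$\sum_p\pi_p\operatorname{tr}\big[(\Delta_p)_+(\rho-\tau_p)\big]\le0\qquad\text{for every state }\rho.\tag{7}$$
For each $\rho$, some active pool has $\tau_p\ge\rho$. The minimax theorem therefore provides such a $\pi$.
- With probability $\eta$ the slot is *on*. Alice applies $\{G_k\}$, teleports the output to Bob in the ordinary way, and sets $X=\hat\rho_k/\eta$.
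- Otherwise the slot is *off*. Alice draws $p$ from $\pi$, serves the input from pool $p$ by Lemma 3, and sets $X=0$.
- For every active pool, she adds $(1-\eta)\pi_p$ to $\ell_p$ and $(1-\eta)\pi_pX$ to $Y_p$. A pool with $\ell_p\ge N_0$ is retired, and a new pool of its class is opened.

After an abort Bob releases fixed states. Note that $\ell_p\le N_0+1$ at all times.

*3) Entanglement consumed:* The loads sum to at most $n$, so at most $n/N_0+r\le r/\delta+r$ pools are opened. Each has $N_c\le(1+2\delta)N_0+d+2$ ports. The total number of ports is therefore at most
$$(1+\delta)(1+2\delta)n+C.$$

We implement each call to $\mathcal N^{\otimes N_c}$ by a parallel simulator of rate $E_{\rm par}(\mathcal N)+\delta$. The number of calls is bounded and their sizes tend to infinity, so this adds $o(1)$ to the error.

We also abort if more than $2\kappa$ slots are on. By Chebyshev's inequality this adds at most $1/\kappa$ to the error. The on slots then use at most $2\kappa\lceil\log\dim B\rceil$ ebits. For small $\delta$ and large $n$, the total is at most $n(E_{\rm par}(\mathcal N)+\epsilon)$.

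It remains to bound the error when the pools use the true channel and the number of on slots is unrestricted.

*4) The virtual process:* Give every pool that could be opened a ledger in $L^2(U(d))$, initially in the state $f_c$ of its class. There are at most $C$ such pools. In the virtual process, serving an input from pool $p$ means applying $\hat U$ to the input and that ledger, and then applying $\mathcal N$. The classical rules are unchanged, and there are no aborts.

Fix a classical history of slot types, outcomes $k$ and pool choices. Repeated use of (5) shows that the non-aborting real branch is obtained from the virtual branch by applying $\iota_{N'_p}$ to each opened ledger. Here $N_p'$ is the initial size of the pool minus the number of requests to it. The port indices only label identical branches, whose weights sum to one.

By Lemma 4a), ledger $p$ has $J_1=N_p'$. On that eigenspace $\iota_{N_p'}^\dagger\iota_{N_p'}=\Pi_+$. After the ledgers are traced out, the non-aborting real state is thus the part of the virtual state in which all opened ledgers pass the test $\Pi_+$. The trace distance between the real and virtual states of the test is consequently at most
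$$\sum_p\mathbb E\langle1-\Pi_+\rangle_p.\tag{8}$$
Here and below, brackets denote quantum expectation given the classical history, and $\mathbb E$ averages over histories of the virtual process.

*5) The pools do not run out:* Let $\rho$ be the state of the next input given the history. By (6), the conditional mean of $X$ is $\rho$. Also, $\mathbb E\|X\|_2^2\le C/\eta$.

The quantity $\|\Delta_+\|_2$ is the distance from $\Delta$ to the cone of negative semidefinite matrices. Hence
$$\|(\Delta+Z)_+\|_2^2\le\|\Delta_+\|_2^2+2\operatorname{tr}\Delta_+Z+\|Z\|_2^2.$$
Apply this to each pool with $Z=(1-\eta)\pi_p(X-\tau_p)$, taking $\pi_p=0$ for inactive pools. By (7), the linear terms have a nonpositive conditional mean in total. After $n$ steps,
$$\mathbb E\sum_p\|(\Delta_p)_+\|_2^2\le Cn/\eta=Cn^2/\kappa.\tag{9}$$

Alice's estimate of the remaining content of pool $p$ is $m_p=\mu_p-Y_p$. It satisfies
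$$m_p=(N_0+1-\ell_p)\tau_p+b_c1-\Delta_p\ge\big(\delta N_0/d-\|(\Delta_p)_+\|\big)1.\tag{10}$$

We show next that this estimate tracks the ledger. Let $Z_a=J_{T_a}-\operatorname{tr}m_pT_a$, acting on ledger $p$. In the Heisenberg picture, one step changes $Z_a$ in two ways.

- Pool $p$ serves the input with probability $(1-\eta)\pi_p$. By Lemma 4a), the increment is then $-T_a$.
- An on slot gives outcome $k$ with effect $\eta G_k^\dagger G_k$. The increment is then the scalar $(1-\eta)\pi_p\operatorname{tr}(\hat\rho_kT_a)/\eta$.

The increments and effects act on the input, so they commute with $Z_a$. By (6), the mean increment is the zero operator:
$$-(1-\eta)\pi_pT_a+(1-\eta)\pi_p\sum_k\operatorname{tr}(\hat\rho_kT_a)G_k^\dagger G_k=0.$$
The cross term in $Z_a^2$ therefore vanishes, even if the input is entangled with the ledger. The mean squared increment is at most $C/\eta$, and the test never acts on the ledger. With Lemma 4c), we obtain at the final time
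$$\mathbb E\langle Q(m_p)\rangle_p\le C\big(w^2+n^2/w^2+n^2/\kappa\big).\tag{11}$$

Put $b=\delta N_0/(2d)$, which is at least a constant multiple of $n$. If $\|(\Delta_p)_+\|\le b$, then (10) gives $m_p\ge b\,1$, and Lemma 4b) applies. Markov's inequality with (9) and (11) now bounds (8) by
$$\frac{C}{n^2}\Big(w^2+\frac{n^2}{w^2}+\frac{n^2}{\kappa}\Big)\le C\kappa^{-1/2}.\tag{12}$$

*6) The rotations cannot be detected:* In the virtual process, each ledger acts only as a control through its variable $U_p$. Tracing out the ledgers gives a mixture of processes in which all the $U_p$ are fixed. Write $U_p=e^{i\phi_p}e^{iH_p}$ with $\|H_p\|\le1/w$. The scalar phases have no effect on the test.

If every $H_p$ is zero, the instrument at each step sums to the channel (2), whatever the history. That process therefore simulates (2) exactly. We compare it with the process for general $H_p$.

Let $V$ dilate $\mathcal N$. For a given history, the actual step has the dilation
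$$W'=\sum_p\sqrt{(1-\eta)\pi_p}\;|{\rm off},p\rangle\otimes Ve^{iH_p}+\sum_k\sqrt\eta\;e^{-i\vartheta_k}|{\rm on},k\rangle\otimes G_k .$$
The phases $\vartheta_k$ multiply classical branches, so we may choose them freely. Take
$$\vartheta_k=\frac{1-\eta}{\eta}\sum_p\pi_p\operatorname{tr}(\hat\rho_kH_p),\qquad|\vartheta_k|\le\frac{C}{\eta w}.$$
Let $W$ be the same dilation with all $H_p$ and $\vartheta_k$ equal to zero. Then
$$W^\dagger W'=(1-\eta)\sum_p\pi_pe^{iH_p}+\eta\sum_ke^{-i\vartheta_k}G_k^\dagger G_k .$$
The first-order terms cancel by (6). Hence $\|1-W^\dagger W'\|\le C/(\eta w^2)$ for every history.

Apply Lemma 1, storing the history in the device memory. The overlap differs from one by at most
$$\frac{Cn}{\eta w^2}=C\kappa^{-1/2}.$$
The virtual process thus has error at most $C\kappa^{-1/4}$. Adding (12) and the errors from part 3) proves the theorem. ∎

### C. Proof of Corollaries 1 and 2

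Case 1) of Corollary 1 is Theorem 2 with $\mathcal M=\mathcal N$ and $\kappa$ large. Case 2) follows from Theorem 1 and (1).

For case 3) we use a theorem of Vidal, Dür and Cirac [20]. If the partial trace over $B$, restricted to the support of a state $\omega_{A'B}$, is entanglement breaking, then $E_F(\omega^{\otimes n})=nE_F(\omega)$. The hypothesis is equivalent to separability of the $A'E$ marginal of a purification $\omega_{A'BE}$. It holds for every $\omega=(\mathrm{id}\otimes\mathcal N)(\psi)$ when the complementary channel $\mathcal N^c$ is entanglement breaking. Choosing a maximizing $\psi$ in (1) gives $E_{\rm par}\ge E_F(\mathcal N)$, and Theorem 1 gives equality.

For case 4), we may suppose that the Kraus span is not full. It contains the identity and is closed under adjoints. So it is orthogonal to a nonzero traceless Hermitian matrix, which we may take to be $\sigma_y$ after a change of basis. Then $\mathcal N^c(\sigma_y)=0$, and the Choi state of $\mathcal N^c$ is invariant under transposition of its qubit factor. Every state on $\mathbb C^2\otimes\mathbb C^m$ with this invariance is separable [21]. Thus case 3) applies.

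For Corollary 2, add an erasure symbol $\perp$ to $B$. The channel with Kraus operators $|\!\perp\rangle\langle x|$ has full Kraus span. Use it as $\mathcal M$ in Theorem 2. ∎

## VI. Conclusions

For almost every channel, and for every channel with a qubit input, answering each input immediately costs no more entanglement than block simulation. For every channel, the single-letter entanglement of formation is achievable without delay. The regularized rate is achievable as well once a bounded mean number of erasures is allowed. Whether those erasures can always be avoided remains open.

## Appendix A
## Proof of Lemma 2

For each $s$, consider the $y$ with $\ell_y\le s$. The integers $D(s-\ell_y)$ sum to at most $2^s$, hence to at most $D(s)$. Choose disjoint sets $I_{s,y}\subset\mathbb Z_{D(s)}$ of these sizes. Let $q$ be a common multiple of all the $D(s)$ in the range considered.

Alice aborts on the subspace $s<\ell_y$. Otherwise she obtains an outcome $u\in\mathbb Z_q$, with the diagonal Kraus operator that multiplies $|y,s,z\rangle$ by
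$$\sqrt{\frac{D(s)}{qD(s-\ell_y)}}\;\mathbf 1\{z+u\bmod D(s)\in I_{s,y}\}.$$
For each $(y,s,z)$, exactly $qD(s-\ell_y)/D(s)$ outcomes satisfy the condition. These operators therefore form an instrument. Outcome $u$ maps $|y\rangle|\Omega_s\rangle$ to
$$\frac{1}{\sqrt{qD(s-\ell_y)}}\;|y\rangle\sum_{z:\,z+u\in I_{s,y}}|s,z\rangle|s,z\rangle .$$

Alice announces $u$. Since the sets $I_{s,y}$ are disjoint, each party can determine $y$ from $(s,z,u)$. Each applies the injective relabeling $(s,z)\mapsto(y,s-\ell_y,z')$, where $z'$ is the position of $z+u$ in $I_{s,y}$. Alice erases her duplicate of $y$ using the original. The result is
$$q^{-1/2}\,|y\rangle_{\rm Alice}|y\rangle_{\rm Bob}|\Omega_{s-\ell_y}\rangle.$$
She measures her copy of $y$ in the Fourier basis, and Bob corrects the phase. Every non-aborting branch is then a constant multiple of the required map, and the squared constants sum to one. ∎

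## Appendix B
## Proof of Lemma 3

Put $|\Gamma_U\rangle=\sum_xU|x\rangle_P|x\rangle_{\bar P}$ and $|\Gamma\rangle=|\Gamma_1\rangle$. Define
$$\mathsf B_Nf=\int f(U)\,|\Gamma_U\rangle^{\otimes N}dU .$$
By Schur–Weyl duality [22],
$$U^{\otimes N}=\bigoplus_\lambda r_\lambda(U)\otimes1_{S_\lambda},$$
where $\lambda$ ranges over partitions of $N$ with at most $d$ parts. Write $v_\lambda=\dim r_\lambda$ and $s_\lambda=\dim S_\lambda$.

Schur orthogonality shows that $\mathsf B_N$ vanishes on all other summands of $L^2(U(d))$. On each of these $\mathcal F_\lambda$ it is $\sqrt{s_\lambda/v_\lambda}$ times an isometry, with range in the $\lambda$-isotypic subspace of $\bar P^N$. Its full range is the symmetric subspace of $(P\bar P)^{\otimes N}$.

Let $C_N$ act on the $\lambda$-isotypic subspace of $\bar P^N$ as the scalar $s_\lambda/v_\lambda$. Then $\iota_N=C_N^{-1/2}\mathsf B_N$ is the required partial isometry. Define
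$$F_i=N^{-1/2}\,C_{N-1}^{-1/2}\,\langle\Gamma|_{A\bar P_i}\,C_N^{1/2},$$
where $C_{N-1}$ acts on the retained systems other than $\bar P_i$. The identity
$$\langle\Gamma|_{A\bar P}\big(|x\rangle_A|\Gamma_U\rangle_{P\bar P}\big)=U|x\rangle_P$$
gives (5).

It remains to show that $M=\sum_iF_i^\dagger F_i\le1$. Every vector $\Psi$ in the tensor product of $A$ and the symmetric subspace has the form $(1\otimes\iota_N)\xi$ with $\|\xi\|=\|\Psi\|$. By (5),
$$\langle\Psi|M|\Psi\rangle=\|(1\otimes\iota_{N-1})\hat U\xi\|^2\le\|\Psi\|^2.\tag{13}$$

The operator $M$ commutes with permutations of $\bar P^N$. So does its spectral projector $\Pi$ for eigenvalues greater than one. Suppose $\Pi\ne0$. Since $|\Gamma\rangle^{\otimes N}$ has full Schmidt rank, $\Psi=\Pi(|x\rangle|\Gamma\rangle^{\otimes N})$ is nonzero for some $x$. This vector is symmetric and violates (13). Hence $\Pi=0$. ∎

## Appendix C
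## Proof of Lemma 4

For a), differentiate $Ue^{isT}\xi(Ue^{isT})$ at $s=0$. This gives $J_T\hat U\xi=\hat U(J_T-T)\xi$.

For b), the operator $J_T$ acts on $\mathcal F_\lambda$ as copies of the complex conjugate of the Lie algebra representation $r_\lambda(T)$. Let $\mu^\downarrow$ list the eigenvalues of $\mu$ in decreasing order. The Casimir formula and the highest weight bound [22] give, on $\mathcal F_\lambda$,
$$\sum_aJ_{T_a}^2=\sum_j\lambda_j^2+\sum_{j<k}(\lambda_j-\lambda_k),\qquad J_\mu\le\sum_j\lambda_j\mu_j^\downarrow .$$
Therefore
$$Q(\mu)=\sum_aJ_{T_a}^2-2J_\mu+\operatorname{tr}\mu^2\ge\sum_j(\lambda_j-\mu_j^\downarrow)^2.$$
If $\lambda_d<0$ and $\mu\ge b\,1$, the last term of the sum is at least $b^2$.

For c), the case $d=1$ is immediate, so let $d\ge2$. Near the scalar matrices, $U=e^{i\phi}e^{iH}$ has unique smooth coordinates, with $\phi\in\mathbb R/2\pi\mathbb Z$ and $H$ small, traceless and Hermitian. Haar measure has a smooth positive density in these coordinates. Fix a nonzero smooth function $g$ supported in the unit ball of traceless Hermitian matrices, and normalize
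$$f(e^{i\phi}e^{iH})\propto e^{-iN\phi-i\operatorname{tr}\mu H}\,g(wH).$$
This is well defined because $N$ is an integer, and $J_1f=Nf$.

For traceless $T$ with $\|T\|_2\le1$, write $e^{iH}e^{isT}=e^{iH(s)}$. On the support of $f$ we have $H'(0)=T+O(1/w)$. Differentiating the phase of $f$ gives $(\operatorname{tr}\mu T)f$ plus a term of norm $O(\|\mu\|/w)$. Differentiating $g(wH)$ gives a term of norm $O(w)$. Thus
$$\|(J_T-\operatorname{tr}\mu T)f\|=O(w+\|\mu\|/w).$$
The scalar part of each $T_a$ contributes zero, since $\operatorname{tr}\mu=N$. Squaring and summing over $a$ completes the proof. ∎
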